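\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Func}{Fun}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
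\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fun}{{\mathbb{F}_1}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\lfprod}{\sideset{}{^{\lf}}\prod}
\newcommand{\bprod}{\sideset{}{^{\fB}}\prod}
\newcommand{\rprod}{\sideset{}{'}\prod}

\title[$K$-theory and $GW$-theory of arbitrary monoid schemes]{Algebraic $K$-theory and Grothendieck--Witt theory of arbitrary monoid schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

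\begin{document}

\begin{abstract}
We determine the algebraic $K$-theory space and the Grothendieck--Witt spaces of every monoid scheme $X$, with no integrality, cancellativity or finiteness hypothesis. The answer is expressed through line bundles on the connected covers of $X$. This extends the theorems of Eberhardt, Lorscheid and Young on integral monoid schemes and gives projective bundle formulae over an arbitrary base. The main homotopy theoretic step is a proof that group completion commutes with infinite products.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begin{small} \tableofcontents \end{small}

\section*{Introduction}

This paper computes the $K$-theory space $\cK(X)$ of finite locally projective sheaves on an arbitrary monoid scheme $X$, together with its Grothendieck--Witt counterparts. For a group $G$, write
\[
\cK_G\simeq \Z\times B(G\wr\Sigma_\infty)^+\simeq\Omega^\infty\Sigma^\infty BG_+
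\]
for the $K$-theory space of finitely generated free $G$-sets. Eberhardt, Lorscheid and Young \cite[Theorem 3]{ELY} proved that, if $X$ is integral, then $\cK(X)$ is the restricted product
\begin{equation}\label{eq:ELY}
\cK(X)\simeq\rprod_{\cM\in\Pic(X)}\cK_{\Gamma(X,\cO_X)^\times}.
\end{equation}
They also obtained a Grothendieck--Witt analogue and projective bundle formulae, again for integral $X$. We remove the hypothesis from each of these results. Formula \eqref{eq:ELY} is false already for a triangle of projective lines. In general, $X$ has to be replaced by the collection of all of its connected covers.

The $K$-theory of monoids was studied by Deitmar \cite{Deitmar} and Chu--Morava \cite{CM}. The definition for monoid schemes is due to Chu, Lorscheid and Santhanam \cite{CLS}, who computed $K_0$ in the integral case. Both that computation and \eqref{eq:ELY} rest on the splitting of vector bundles into line bundles; see \cite{Pirashvili}, \cite{JMT} for related splitting theorems. More recently, Haesemeyer and Weibel \cite{HW} observed that $\cK$ does not satisfy Zariski descent, introduced its Zariski sheafification, and computed the latter for smooth proper toric monoid schemes. The sheafified theory is a different invariant, and we do not study it here. For $\cK(X)$ itself, \eqref{eq:ELY} is the most general global computation known to us.

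Three things go wrong for a general $X$. The local summands of a vector bundle can be permuted by monodromy. Idempotents produce locally projective sheaves whose rank jumps. Finally, if $X$ is not quasi-compact, then a sheaf can have infinitely many indecomposable summands, even when $X$ is connected. The first two difficulties are geometric. The third requires us to group complete an infinite product of groupoids. After recalling background material in Section \ref{sec:background}, we deal with it in Section \ref{sec:products}.

\begin{thm}[Theorem \ref{thm:products}]\label{thm:productsIntro}
Let $\{\cC_i\}_{i\in I}$ be symmetric monoidal categories such that $\pi_0(\prod_i\cC_i)$ is a group. Then the map $B(\prod_i\cC_i)\to\prod_iB\cC_i$ is a weak homotopy equivalence. In particular, the group completion $\cS\mapsto B(\cS^{-1}\cS)$ of symmetric monoidal groupoids with faithful translations preserves arbitrary products.
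\end{thm}

That $K$-theory preserves products was proved by Carlsson \cite{Carlsson} for Waldhausen categories with a cylinder functor and by Kasprowski--Winges \cite{KW} for exact categories. Our groupoids are not of either kind, and we have not found Theorem \ref{thm:productsIntro} in the literature. We take from \cite{KW} the strategy of exhibiting a homotopy group as a retract of a Grothendieck group of diagrams of fixed shape. Our retraction is different from theirs: it is obtained by wrapping a grid around a torus.

In Section \ref{sec:K} we turn to geometry. A \emph{cover} of $X$ is a morphism $Y\to X$ which, over each affine open subset, is a finite disjoint union of principal open subsets defined by idempotents. In the absence of non-trivial idempotents, these are the finite covering spaces. We show that a finite locally projective sheaf on $X$ is the same as a line bundle on a cover. This is an analogue of the description of tropical vector bundles by Gross, Ulirsch and Zakharov \cite{GUZ}; see also \cite[Proposition 3.4]{GKUW}. Let $I(X)$ be the set of isomorphism classes of pairs $(Y_i,\cM_i)$ consisting of a connected cover and a line bundle on it. The automorphism group $G_i$ of such a pair is an extension
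\begin{equation}\label{eq:extension}
1\to\Gamma(Y_i,\cO_{Y_i})^\times\to G_i\to\Aut(Y_i/X)_{[\cM_i]}\to1
\end{equation}
of the finite group of deck transformations which fix the class of $\cM_i$. The symbol $\prod^{\lf}$ below denotes the part of a product which is supported on locally finite families of covers. For quasi-compact $X$ it is the restricted product.

\begin{thm}[Theorem \ref{thm:K}]
For every monoid scheme $X$, there is a weak homotopy equivalence
\[
\cK(X)\simeq\lfprod_{i\in I(X)}\cK_{G_i}.
\]
\end{thm}

In particular, for connected $X$, the natural map from the right hand side of \eqref{eq:ELY} to $\cK(X)$ is an equivalence if and only if $X$ is its own only connected cover.

Section \ref{sec:GW} treats Grothendieck--Witt theory, which was defined in \cite{ELY} for reversible, partially cancellative schemes. Covers allow us to extend the definition to all $X$. A line bundle $\cL$ determines a duality $P$, and hence an involution of $I(X)$. Let $\widehat G_i$ be the isometry group of the hyperbolic form on the $i$th indecomposable sheaf; it contains $G_i$ with index at most two. Let $J(X;\cL)$ be the set of isometry classes of symmetric forms on indecomposable sheaves, with isometry groups $O_j$. Proposition \ref{prop:forms} reads off $J(X;\cL)$ and $O_j$ from the groups $\widehat G_i$.

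\begin{thm}[Theorem \ref{thm:GW}]
For every line bundle $\cL$ on every monoid scheme $X$, the Grothendieck--Witt spaces defined by group completion and by the hermitian $Q$-construction are
\begin{align*}
\GW^\oplus(X;\cL)&\simeq\lfprod_{j\in J(X;\cL)}\cK_{O_j}\times\lfprod_{i\in I(X)/P}\cK_{\widehat G_i},\\
\GW^Q(X;\cL)&\simeq\Big(\bigsqcup_{(m_j)}B\prod_{j\in J(X;\cL)}O_j\wr\Sigma_{m_j}\Big)\times\lfprod_{i\in I(X)/P}\cK_{\widehat G_i},
\end{align*}
where $(m_j)$ runs over the families of non-negative integers with locally finite support.
\end{thm}

As an application, we compute both theories for a projective bundle over any base (Theorems \ref{thm:projK} and \ref{thm:projGW}). The result is simplest in the following cases, which include all integral monoid schemes.

\begin{thm}
Let $X$ be quasi-compact, or connected and partially cancellative. Let $\pi:\PP\cE\to X$ be the projective bundle of a locally free sheaf of rank at least two. Then $\cK(\PP\cE)\simeq\prod'_{d\in\Z}\cK(X)$ and, for either version of $\GW$,
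\[
\GW(\PP\cE;\pi^*\cL\otimes\cO(m))\simeq
\begin{cases}
\GW(X;\cL)\times\prod'_{d>m/2}\cK(X)&\text{if $m$ is even},\\[2pt]
\prod'_{d>m/2}\cK(X)&\text{if $m$ is odd}.
\end{cases}
\]
\end{thm}

\section{Background material}\label{sec:background}

All categories are essentially small, and are replaced by small ones when classifying spaces are formed. For spaces, $\simeq$ means weak homotopy equivalence. Connected spaces are non-empty. Numbered references to \cite{ELY} and \cite{ELYgc} are to the arXiv versions of September 2020.

\subsection{Group completion}

Let $(\cS,\oplus,0)$ be a symmetric monoidal groupoid whose translations $s\oplus-$ are faithful. Quillen's category $\cS^{-1}\cS$ \cite{Grayson} has as objects the pairs $(a,b)$ of objects of $\cS$. A morphism $(a,b)\to(a',b')$ is an isomorphism class of triples $(s,\ s\oplus a\xrightarrow{\sim}a',\ s\oplus b\xrightarrow{\sim}b')$. This category is symmetric monoidal and its monoid of components is a group. The group completion of $\cS$ is $\cK^\oplus(\cS)=B(\cS^{-1}\cS)$. By inspection, the formation of the category $\cS^{-1}\cS$ commutes with arbitrary products and with directed unions.

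For a group $G$, let $\sF_G$ be the groupoid of free right $G$-sets with finitely many orbits, under disjoint union. Put $\cK_G=\cK^\oplus(\sF_G)$. The descriptions of $\cK_G$ given in the introduction are the Barratt--Priddy--Quillen--Segal theorem \cite[\S3]{Segal}. In particular, $\pi_n\cK_G\cong\pi_n^s(BG_+)$.

\subsection{Products with supports}

Let $I$ be a set and $\fB$ a collection of subsets of $I$ which contains the finite subsets and is closed under subsets and finite unions. For pointed spaces $E_i$, put
\[
\bprod_{i\in I}E_i=\hocolim_{S\in\fB}\ \prod_{i\in S}E_i .
\]
The colimit is directed, so its $n$th homotopy group consists of the elements of $\prod_i\pi_nE_i$ whose support lies in $\fB$. We use the same notation for this subgroup of a product of groups, and for the full subcategory of a product of categories on the families $(c_i)$ with $\{i\mid c_i\not\cong0\}\in\fB$. If $\fB$ consists of the finite subsets, we obtain the restricted product $\prod'$.

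\subsection{Proto-exact categories}

We use the terminology of \cite[\S1]{ELY}. A proto-exact category $\cA$ has inflations $\rightarrowtail$, deflations $\twoheadrightarrow$, conflations and a $Q$-construction. Its $K$-theory space is $\cK(\cA)=\Omega BQ(\cA)$. If $\cA$ has an exact direct sum, then it is called uniquely split when each conflation has exactly one splitting. Write $\cA^{\cong}$ for the maximal subgroupoid.

Suppose that $\cA$ also has an exact duality $(P,\Theta)$. A symmetric form is an isomorphism $\psi:M\to PM$ with $P(\psi)\Theta_M=\psi$. Let $\cA_h$ be the groupoid of symmetric forms and $\cA_H$ the full subgroupoid of those isometric to a hyperbolic form $H(U)=U\oplus PU$. The category $Q_h(\cA)$ has symmetric forms as objects. A morphism $N\to M$ is an isotropic subobject $U\rightarrowtail M$ with an isometry $N\cong U^\perp/U$. Here one assumes that the form induced on $U^\perp/U$ is always non-degenerate. Let $Q_H(\cA)$ be the full subcategory on hyperbolic forms. Then $\GW^\oplus(\cA)=\cK^\oplus(\cA_h)$, while $\GW^Q(\cA)$ and $\GW^Q_H(\cA)$ are the homotopy fibres over $0$ of the forgetful maps from $BQ_h(\cA)$ and $BQ_H(\cA)$ to $BQ(\cA)$.

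\begin{Thm}[{\cite[Theorems 2.2 and 3.2]{ELYgc}}]\label{thm:comparison}
If $\cA$ is a uniquely split proto-exact category, then $\cK(\cA)\simeq\cK^\oplus(\cA^{\cong})$. If $\cA$ moreover has a duality as above, then $\GW_H^Q(\cA)\simeq\cK^\oplus(\cA_H)$.
\end{Thm}

\subsection{Monoid schemes}\label{sec:schemes}

Monoids are commutative and have an absorbing element $0$. Modules are pointed sets and $\oplus$ is the wedge sum. We refer to \cite{CLS} and \cite[\S3]{ELY} for monoid schemes.

Let $\cU(X)$ be the poset of non-empty affine open subsets of a monoid scheme $X$. If $U=\Spec A\in\cU(X)$, then the non-units of $A$ form a prime ideal whose only open neighbourhood in $U$ is $U$ itself. Hence every open covering of $U$ has $U$ as a member. It follows that $U$ is connected, that line bundles on $U$ are trivial and that each non-empty affine open subset of $U$ is a principal open subset $D(h)$. It also follows that the sheaf condition on the basis $\cU(X)$ is vacuous, so that sheaves on $X$ are the same as presheaves on $\cU(X)$. We will twice use the fact that a morphism of stacks on $X$ which is an equivalence over each member of a basis is an equivalence.

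Every finitely generated projective $A$-module has the form $Ae_1\oplus\dots\oplus Ae_r$ for non-zero idempotents $e_j\in A$ \cite[Proposition 2.27]{CLS}. An $\cO_X$-module is finite locally projective if it is locally the sheaf associated to such a module. By the above, it then has this form on each $U\in\cU(X)$. These sheaves form a proto-exact category $\LP(X)$, whose conflations are the sequences $\cF'\rightarrowtail\cF\twoheadrightarrow\cF/\cF'$ with all three terms in $\LP(X)$. By definition, $\cK(X)=\cK(\LP(X))$ and $K_n(X)=\pi_n\cK(X)$.

\section{Group completion of infinite products}\label{sec:products}

Classifying spaces of categories do not commute with infinite products in general, because the lengths of the zigzags needed in the factors can be unbounded. In this section we use a symmetric monoidal structure to replace zigzags, and their higher dimensional analogues, by diagrams of a fixed shape.

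\subsection{Loop categories}

Let $\sZ$ be the set of integers with the partial order whose only strict relations are $2j\prec2j\pm1$. The symbols $\le$ and $\max$ keep their usual meaning. We identify $B(\sZ^k)$ with $\R^k$.

Let $\cC$ be a category with a distinguished object $0$ and let $k\ge1$. A functor $F:\sZ^k\to\cC$ has \emph{size $n$} if it is the constant functor $0$ on the subposet of points outside the open cube $(0,2n)^k$. Let $\Omega^k\cC$ be the category of functors which have some size. Its morphisms are the natural transformations which equal $\id_0$ outside some cube $(0,2n)^k$. For $F\in\Omega^k\cC$, the map $BF:\R^k\to B\cC$ is constant outside a cube and defines a class $[F]\in\pi_k(B\cC,0)$.

Zigzag models for loop spaces go back to Evrard \cite{Evrard}. We include a proof of the version that we need.

\begin{Lem}\label{lem:loops}
The assignment $F\mapsto[F]$ is a bijection $\pi_0(\Omega^k\cC)\to\pi_k(B\cC,0)$.
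\end{Lem}

\begin{proof}
Since $\Omega^k\cC=\Omega^1(\Omega^{k-1}\cC)$, it suffices to prove, for every $\cC$, that the realization map $B(\Omega^1\cC)\to\Omega B\cC$ is a weak equivalence.

Let $\cP_n$ be the category of diagrams
\[
F=\big(F(0)\to F(1)\leftarrow F(2)\to\cdots\big)
\]
in $\cC$ which are constant with value $0$ from position $n$ onwards, and of natural transformations which are the identity from position $n$ onwards. Put $\cP=\bigcup_n\cP_n$. Consecutive members of the sequence of endofunctors $F\mapsto F\circ\max(-,m)$, $0\le m\le n$, of $\cP_n$ are related by a natural transformation. The first is the identity and the last is constant. Hence $B\cP_n$, and so $B\cP$, is contractible.

Evaluation at $0$ makes $\cP$ a fibred category over $\cC$. Write $\cP(c)$ for the fibre over $c$. Base change $u^*:\cP(c)\to\cP(c')$ along $u:c'\to c$ precomposes the first arrow with $u$. We claim that $u^*$ is a homotopy equivalence.

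Let $s_m$ be the endofunctor of $\cP(c)$ which inserts two identity arrows at position $m$. The diagrams $s_mF$ and $s_{m+1}F$ differ only at positions $m+1$ and $m+2$, where the first has $F(m)$ and the second has $F(m+1)$. The arrow of $F$ between these two objects defines a natural transformation between $s_m$ and $s_{m+1}$. On $\cP(c)\cap\cP_n$ with $n\le m$, both functors are the inclusion and the transformation is the identity. The infinite concatenation of the resulting homotopies is therefore eventually stationary on each subcomplex $B(\cP(c)\cap\cP_n)$. It defines a homotopy $Bs_0\simeq\id$. Now define $u_!:\cP(c')\to\cP(c)$ by
\[
u_!F=\big(c\xrightarrow{\id}c\xleftarrow{u}c'\to F(1)\leftarrow F(2)\to\cdots\big).
\]
There are natural transformations $u_!u^*\Rightarrow s_0$ and $s_0\Rightarrow u^*u_!$, given by $u$ at positions $2$ and $1$, respectively, and by identities elsewhere. This proves the claim.

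By the corollary to Quillen's Theorem B \cite[\S1]{Quillen}, the sequence $B\cP(0)\to B\cP\to B\cC$ is a homotopy fibre sequence. Realization maps it to the path fibration of $B\cC$, and both total spaces are contractible. The map on fibres is therefore a weak equivalence. Since $\cP(0)=\Omega^1\cC$, we are done.
\end{proof}

\subsection{Wrapping around a torus}

Now let $(\cC,\oplus,0)$ be symmetric monoidal. Let $\Lambda_n$ be the quotient of the category $\sZ$ by translation by $2n$. Thus $\Lambda_1$ consists of two parallel arrows, and $B(\Lambda_n^k)$ is the torus $T_n=(\R/2n\Z)^k$. Let $c_n:T_n\to S^k$ collapse the boundary of the fundamental domain $[0,2n]^k$. Define a functor
\[
W_n:\Omega^k\cC\to\Func(\Lambda_n^k,\cC),\qquad (W_nF)(\bar x)=\bigoplus_{v\in\Z^k}F(x+2nv).
\]
An arrow of $\Lambda_n^k$ is the orbit of a relation $x\preceq y$, and $W_nF$ sends it to the sum of the arrows $F(x+2nv)\to F(y+2nv)$. Natural transformations are summed in the same way. Almost all terms in these sums are $0$ or $\id_0$. By the coherence theorem for symmetric monoidal categories, $W_n$ is a functor and is independent, up to natural isomorphism, of the way in which the sums are ordered and bracketed.

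\begin{Prop}\label{prop:wrap}
For each $F\in\Omega^k\cC$, the map $B(W_1F):T_1\to B\cC$ is homotopic to $[F]\circ c_1$.
\end{Prop}

\begin{proof}
Let $F$ have size $n$. Then each sum defining $W_nF$ has at most one non-trivial term, so that $B(W_nF)\simeq[F]\circ c_n$.

Define an order preserving map $r:\sZ\to\sZ$ by
\[
r(0)=0,\qquad r(x)=1\quad(0<x<2n),\qquad r(x+2n)=r(x)+2.
\]
Use the same letter for the product map $\sZ^k\to\sZ^k$, and let $\bar r:\Lambda_n^k\to\Lambda_1^k$ be the induced functor. We have $F\circ r\in\Omega^k\cC$, and the linear homotopy from $Br$ to the identity of $\R^k$ shows that $[F\circ r]=[F]$. By Lemma \ref{lem:loops}, the objects $F\circ r$ and $F$ are joined by a zigzag in $\Omega^k\cC$. Applying $W_n$ gives $B(W_n(F\circ r))\simeq B(W_nF)$.

On the other hand, $r(x+2nv)=r(x)+2v$ implies that $W_n(F\circ r)\cong(W_1F)\circ\bar r$. The map $B\bar r:T_n\to T_1$ is a product of degree one maps of circles. It is thus a homotopy equivalence, and $c_1\circ B\bar r\simeq c_n$. Altogether,
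\[
B(W_1F)\circ B\bar r\simeq B(W_nF)\simeq[F]\circ c_n\simeq[F]\circ c_1\circ B\bar r .
\]
Cancelling $B\bar r$ completes the proof.
\end{proof}

\subsection{The product theorem}

Write $\Gr$ for the Grothendieck group of a commutative monoid.

\begin{Lem}\label{lem:pi0}
For any family of symmetric monoidal categories $\cD_i$, the map $\Gr\pi_0(\prod_i\cD_i)\to\prod_i\Gr\pi_0(\cD_i)$ is an isomorphism.
\end{Lem}

\begin{proof}
Surjectivity is clear. Let $[x]-[y]$ lie in the kernel. For each $i$, there are an object $u_i$ and a zigzag
\[
x_i\oplus u_i=a_0\to a_1\leftarrow a_2\to\cdots\leftarrow a_{2m}=y_i\oplus u_i,
\]
where $m\ge1$ depends on $i$. Put $z_i=a_2\oplus a_4\oplus\dots\oplus a_{2m-2}$ and $b_i=a_1\oplus a_3\oplus\dots\oplus a_{2m-1}$. Summing the arrows which point right, and those which point left, gives
\[
x_i\oplus u_i\oplus z_i\to b_i\leftarrow y_i\oplus u_i\oplus z_i .
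\]
These zigzags all have length two, so they form a zigzag in $\prod_i\cD_i$. Hence $[x]=[y]$.
\end{proof}

\begin{Thm}\label{thm:products}
\leavevmode
\begin{enumerate}
\item Let $\{\cC_i\}$ be symmetric monoidal categories such that $\pi_0(\prod_i\cC_i)$ is a group. Then $B(\prod_i\cC_i)\to\prod_iB\cC_i$ is a weak homotopy equivalence.
\item Let $\{\cS_i\}$ be symmetric monoidal groupoids with faithful translations. Then $\cK^\oplus(\prod_i\cS_i)\to\prod_i\cK^\oplus(\cS_i)$ is a weak homotopy equivalence.
\end{enumerate}
\end{Thm}

\begin{proof}
The second statement is the first one for $\cC_i=\cS_i^{-1}\cS_i$. In the first, each $\pi_0(\cC_i)$ is a group, and the map is bijective on $\pi_0$ by Lemma \ref{lem:pi0}. As it is a map of group-like $H$-spaces, it remains to consider $\pi_k$, $k\ge1$, at the base point $0$.

Let $\cC$ be any symmetric monoidal category for which $\pi_0(\cC)$ is a group. Then $B\cC$ is naturally an infinite loop space, with addition induced by $\oplus$ \cite[\S2]{Segal}. The map $(T_1)_+\to S^k$ induced by $c_1$ is the $k$-fold smash power of $S^1_+\to S^1$, and so has a stable section. Fix one. Precomposition with it is a natural homomorphism
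\[
\rho:[T_1,B\cC]\to\pi_k(B\cC)
\]
on free homotopy classes, and $\rho(\alpha\circ c_1)=\alpha$ for all $\alpha\in\pi_k(B\cC)$. Put $\Phi(\cC)=\Gr\pi_0\Func(\Lambda_1^k,\cC)$ and consider the maps
\[
\pi_k(B\cC)\xrightarrow{\ \sigma\ }\Phi(\cC)\xrightarrow{\ \tau\ }\pi_k(B\cC),\qquad \sigma[F]=[W_1F],\quad\tau[D]=\rho(BD).
\]
The map of sets $\sigma$ is well-defined by Lemma \ref{lem:loops}, and $\tau$ is well-defined since $D\mapsto\rho(BD)$ is additive. Both are natural for strict symmetric monoidal functors, such as the projections from a product. Proposition \ref{prop:wrap} gives $\tau\sigma=\id$.

It follows that $\pi_kB(\prod_i\cC_i)\to\prod_i\pi_kB\cC_i$ is a retract, as a map of sets, of $\Phi(\prod_i\cC_i)\to\prod_i\Phi(\cC_i)$. The latter is bijective by Lemma \ref{lem:pi0}, applied to $\cD_i=\Func(\Lambda_1^k,\cC_i)$. A retract of a bijection is a bijection.
\end{proof}

\begin{Cor}\label{cor:supports}
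For any groups $G_i$, $i\in I$, and any $\fB$ as in Section \ref{sec:background}, we have
\[
\cK^\oplus\Big(\bprod_{i\in I}\sF_{G_i}\Big)\simeq\bprod_{i\in I}\cK_{G_i}.
\]
\end{Cor}

\begin{proof}
The groupoid on the left is the directed union of the groupoids $\prod_{i\in S}\sF_{G_i}$, $S\in\fB$. Apply Theorem \ref{thm:products}(ii) to each of them.
\end{proof}

\begin{Rem}
The $Q$-construction of an exact category is connected and symmetric monoidal, and its formation commutes with products. Theorem \ref{thm:products}(i) therefore also gives another proof that the connective $K$-theory of exact categories preserves products \cite{Carlsson}, \cite{KW}.
\end{Rem}

\section{Algebraic $K$-theory of monoid schemes}\label{sec:K}

From now on, $X$ is an arbitrary monoid scheme.

\subsection{Covers}

Let $e$ be an idempotent of a pointed monoid $A$. The localization $A[e^{-1}]$ is the pointed monoid $Ae$ with identity $e$. Thus $D(e)=\Spec Ae$, which is non-empty precisely when $e\ne0$. The automorphism group of the $A$-module $Ae$ is $(Ae)^\times$. If $Ae\cong Ae'$ as $A$-modules, then each of $e,e'$ acts as the identity on both modules, whence $e=ee'=e'$. In particular, $e$ is determined by the open subscheme $D(e)$.

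\begin{Def}
A morphism of monoid schemes $f:Y\to X$ is a cover if, for each $U=\Spec A\in\cU(X)$, the scheme $f^{-1}(U)$ is isomorphic over $U$ to $D(e_1)\sqcup\dots\sqcup D(e_r)$ for some $r\ge0$ and non-zero idempotents $e_j\in A$.
\end{Def}

The $D(e_j)$ are the connected components of $f^{-1}(U)$. We call them the \emph{sheets} over $U$. The preimage of $D(e)$ under a morphism $\Spec B\to\Spec A$ is $D(e')$, where $e'$ is the image of $e$. Hence covers are stable under base change, and it suffices to check the condition on one affine open covering of $X$. A cover need not be surjective. A family of covers is \emph{locally finite} if only finitely many of its members have a sheet over any given $U\in\cU(X)$.

\begin{Lem}\label{lem:covers}
\leavevmode
\begin{enumerate}
\item The connected components of a cover are open and form a locally finite family of covers. Conversely, the disjoint union of a locally finite family of covers is a cover.
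\item If $Y$ is a connected cover, then $\Aut(Y/X)$ is finite.
\end{enumerate}
\end{Lem}

\begin{proof}
Sheets are connected and open, and they exhaust $Y$. Hence each component of $Y$ is open, and its part over $U$ is a union of some of the finitely many sheets over $U$. This gives the first statement, the converse being clear.

An automorphism of $Y$ over $X$ permutes the sheets over each $U$. Since a sheet embeds in $X$, the automorphism is either the identity on it or has no fixed point in it. The fixed locus is therefore open and closed. If $Y$ is connected, it follows that $\Aut(Y/X)$ acts freely on the finite set of sheets over any $U$, and this set is non-empty for some $U$.
\end{proof}

Let $\Cov(X)$ be the groupoid of pairs $(Y,\cM)$, where $f:Y\to X$ is a cover and $\cM$ is a line bundle on $Y$. An isomorphism $(Y,\cM)\to(Y',\cM')$ is an isomorphism $\varphi:Y\to Y'$ over $X$ together with an isomorphism $\cM\to\varphi^*\cM'$. Disjoint union makes $\Cov(X)$ symmetric monoidal.

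Choose representatives $(Y_i,\cM_i)$, $i\in I(X)$, of the isomorphism classes of pairs with connected cover, and let $G_i=\Aut(Y_i,\cM_i)$. The exact sequence \eqref{eq:extension} is immediate from the definitions. A subset $S\subset I(X)$ is called locally finite if the family $\{Y_i\}_{i\in S}$ is. We write $\prod^{\lf}$ for the product with supports in these subsets, and use the same notation for any other index set whose elements determine covers of $X$.

\begin{Prop}\label{prop:decomposition}
There is an equivalence of symmetric monoidal groupoids
\[
\Cov(X)\simeq\lfprod_{i\in I(X)}\sF_{G_i}.
\]
\end{Prop}

\begin{proof}
Send $(Y,\cM)$ to the family whose $i$th member is the set of isomorphisms from $(Y_i,\cM_i)$ onto a connected component of $(Y,\cM)$. This is a free right $G_i$-set whose orbits are the components of type $i$. By Lemma \ref{lem:covers}(i), each of these sets has finitely many orbits, the family has locally finite support, and every such family occurs. An isomorphism of pairs is a bijection between their components together with an isomorphism of each component with its partner, so the functor is fully faithful. It takes disjoint unions to disjoint unions.
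\end{proof}

\subsection{Locally projective sheaves}

For $(Y,\cM)\in\Cov(X)$ and $U\in\cU(X)$, put
\[
(f_!\cM)(U)=\bigoplus_{W\text{ a sheet over }U}\cM(W).
\]
If $V\subset U$ in $\cU(X)$, then the part over $V$ of a sheet over $U$ is empty or a single sheet. This provides restriction maps, so $f_!\cM$ is an $\cO_X$-module by Section \ref{sec:schemes}. If $U=\Spec A$ and the sheets over $U$ are $D(e_1),\dots,D(e_r)$, then $\cM$ is trivial on each of them and $(f_!\cM)|_U$ is the sheaf associated to $\bigoplus_jAe_j$. Hence $f_!\cM\in\LP(X)$.

\begin{Prop}\label{prop:classification}
The functor $(Y,\cM)\mapsto f_!\cM$ is an equivalence of symmetric monoidal groupoids $\Cov(X)\to\LP(X)^{\cong}$.
\end{Prop}

\begin{proof}
The functor takes $\sqcup$ to $\oplus$ and commutes with restriction to open subsets. Monoid schemes and sheaves can be glued, so it is part of a morphism of stacks on $X$. We may thus assume that $X=\Spec A$, where it is essentially surjective by the description of projective modules.

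Consider an isomorphism $\bigoplus_jAe_j\to\bigoplus_lAe'_l$. Each summand is cyclic, and so is mapped into a single summand. The same holds for the inverse. The isomorphism therefore consists of a bijection $j\mapsto l(j)$ and isomorphisms $Ae_j\to Ae'_{l(j)}$. In other words, it is a bijection with $e_j=e'_{l(j)}$ together with an element of $(Ae_j)^\times$ for each $j$. The same data describe an isomorphism from $(\bigsqcup_jD(e_j),\cO)$ to $(\bigsqcup_lD(e'_l),\cO)$. Hence the functor is fully faithful.
\end{proof}

We identify sheaves with pairs, and write $\cF_i$ for the sheaf corresponding to $(Y_i,\cM_i)$. The $\cF_i$ are the indecomposable objects of $\LP(X)$.

Every conflation $\cF'\rightarrowtail\cF\twoheadrightarrow\cF''$ in $\LP(X)$ splits uniquely \cite[Theorem 5.12]{CLS}. Indeed, over each $U\in\cU(X)$ the deflation has a section by projectivity. The section is unique, because a non-zero element of $\cF''(U)=\cF(U)/\cF'(U)$ has a single preimage. The local sections therefore glue, and they identify $\cF$ with $\cF'\oplus\cF''$. By Proposition \ref{prop:classification}, inflations are thus, up to isomorphism, the inclusions of unions of components, and deflations are the projections onto unions of components.

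Let $\cA(X)\subset\LP(X)$ be the subcategory with the same objects whose morphisms are the composites of a deflation followed by an inflation. A morphism $(Y,\cM)\to(Y',\cM')$ in $\cA(X)$ is a \emph{partial isomorphism}, that is, an isomorphism from a union of components of $(Y,\cM)$ to a union of components of $(Y',\cM')$. By Proposition \ref{prop:decomposition}, $\cA(X)$ is equivalent to the locally finite product of the categories of finitely generated free $G_i$-sets and partial isomorphisms. Each factor is the uniquely split proto-exact category of projective modules over $G_i\sqcup\{0\}$ and normal morphisms \cite[\S2.2]{ELY}. The axioms can be checked factor by factor, so $\cA(X)$ is a uniquely split proto-exact category. It has the same inflations, deflations and admissible squares as $\LP(X)$, and therefore the same $Q$-construction.

\subsection{$K$-theory of monoid schemes}

\begin{Thm}\label{thm:K}
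For every monoid scheme $X$, there is a weak homotopy equivalence
\[
\cK(X)\simeq\lfprod_{i\in I(X)}\cK_{G_i}.
\]
In particular, $K_n(X)\cong\prod^{\lf}_{i}\pi_n^s((BG_i)_+)$ for all $n\ge0$. The $K$-theory of finite locally free sheaves is given by the same formula, restricted to the $i$ for which every sheet of $Y_i$ over every $U\in\cU(X)$ maps onto $U$.
\end{Thm}

\begin{proof}
Theorem \ref{thm:comparison} and Proposition \ref{prop:classification} give
\[
\cK(X)=\cK(\cA(X))\simeq\cK^\oplus(\Cov(X)).
\]
Now apply Proposition \ref{prop:decomposition} and Corollary \ref{cor:supports}. A sheaf $f_!\cM$ is locally free exactly when all the idempotents which occur in $Y$ equal $1$. This condition is checked on the components of $Y$, so the same proof gives the last statement.
\end{proof}

For example, $K_0(X)$ is the group of functions $I(X)\to\Z$ with locally finite support, and $K_1(X)\cong\prod_i^{\lf}(\Z/2\times G_i^{\mathrm{ab}})$.

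Say that $X$ is \emph{without idempotents} if $0$ and $1$ are the only idempotents in its stalks. This holds if $X$ is partially cancellative, that is, if $ac=bc\ne0$ implies $a=b$ in each stalk. The covers of such an $X$ are its finite covering spaces, with the inverse image structure sheaf. By Section \ref{sec:schemes}, these are the presheaves of finite sets on $\cU(X)$ whose restriction maps are bijections. If $X$ is connected, they therefore correspond to the finite sets with an action of
\[
\pi_1(X):=\pi_1(B\cU(X)).
\]
Write $X_H$ for the connected cover associated to a subgroup $H$ of finite index. Its deck group is $N(H)/H$, where $N(H)$ is the normalizer.

\begin{Cor}\label{cor:connected}
Let $X$ be connected.
\begin{enumerate}
\item If $X$ is without idempotents, then
\[
\cK(X)\simeq\rprod_{(H)}\ \ \rprod_{\cM\in\Pic(X_H)/N(H)}\cK_{\Aut(X_H,\cM)},
\]
where $(H)$ runs over the conjugacy classes of subgroups of finite index in $\pi_1(X)$.
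\item The map $\prod'_{\Pic(X)}\cK_{\Gamma(X,\cO_X)^\times}\to\cK(X)$ induced by the inclusion of direct sums of line bundles is split injective on homotopy groups. It is a weak equivalence if and only if every connected cover of $X$ is isomorphic to $X$.
\end{enumerate}
\end{Cor}

\begin{proof}
In the first case every connected cover is surjective, so locally finite subsets of $I(X)$ are finite. The map in the second statement is the inclusion of the factors with $Y_i=X$, and any further factor contributes non-trivially to $K_0$.
\end{proof}

If $X$ is irreducible, then any two members of $\cU(X)$ contain a third, so $\pi_1(X)$ is trivial. Since integral schemes are irreducible and without idempotents, Corollary \ref{cor:connected} recovers \eqref{eq:ELY}. The next three examples illustrate the three difficulties named in the introduction.

\begin{Ex}
Let $X=\Proj(\Fun[T_0,T_1,T_2]/\langle T_0T_1T_2\rangle)$ be the triangle of coordinate lines, on which an indecomposable bundle of rank two was found in \cite[\S3.3]{ELY}. Here $B\cU(X)$ is a hexagon and $\pi_1(X)=\Z$. The connected cover $X_n$ of degree $n$ is a cycle of $3n$ projective lines. The stalks at its closed points have trivial unit group, while those at its generic points have unit group $\Z$. Hence $\Gamma(X_n,\cO)^\times$ is trivial and the degrees on the lines give $\Pic(X_n)\cong(\Z^3)^n$. The deck group $\Z/n$ permutes the $n$ blocks cyclically.

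Thus $I(X)$ is the set of non-empty cyclic words in the alphabet $\Z^3$, and $G_i$ is the group of rotations which fix the word. Each cyclic word is uniquely a power $w^m$ of an aperiodic one, and then $G_i\cong\Z/m$. Therefore
\[
\cK(X)\simeq\rprod_{w\text{ aperiodic}}\ \ \rprod_{m\ge1}\cK_{\Z/m}.
\]
In particular, $K_1(X)$ has elements of every finite order, whereas \eqref{eq:ELY} would give a group of exponent two.
\end{Ex}

\begin{Ex}
For any pointed monoid $A$, the connected covers of $\Spec A$ are the $D(e)$, so that
\[
\cK(\Spec A)\simeq\rprod_{e^2=e\ne0}\cK_{(Ae)^\times}.
\]
\end{Ex}

\begin{Ex}
Let $A=\{0,1,e,e'\}$, where $e,e'$ are idempotents with $ee'=0$. Its spectrum has one closed point and two open points $D(e)\cong D(e')\cong\Spec\Fun$. Glue copies $U_j$, $j\in\Z$, of $\Spec A$ into a connected chain $X$ by identifying $D(e')\subset U_{j-1}$ with $D(e)\subset U_j$, and call this point $\eta_j$. A sheet over $U_j$ is a copy of $U_j$, $\{\eta_j\}$ or $\{\eta_{j+1}\}$. The connected covers are thus the subchains indexed by the non-empty, possibly unbounded, intervals in $\Z$. All line bundles on them, and all groups $G_i$, are trivial. Hence $K_n(X)$ is the group of functions from intervals to $\pi_n^s$ such that each integer lies in only finitely many intervals of the support.
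\end{Ex}

\subsection{A projective bundle formula}

Let $\cE$ be a finite locally free sheaf on $X$ whose rank is everywhere at least two. Let $\pi:\PP\cE\to X$ be the associated projective bundle, with its line bundles $\cO(d)$. Denote by $\Cov(X)_\Z$ the groupoid of triples $(Y,\cM,d)$, where $(Y,\cM)\in\Cov(X)$ and $d:Y\to\Z$ is locally constant.

\begin{Prop}\label{prop:projCovers}
The functor
\[
\Cov(X)_\Z\to\Cov(\PP\cE),\qquad(Y,\cM,d)\mapsto(Y\times_X\PP\cE,\ \cM\boxtimes\cO(d)),
\]
is an equivalence of symmetric monoidal groupoids.
\end{Prop}

\begin{proof}
The functor preserves disjoint unions and is part of a morphism of stacks on $X$. We may therefore assume that $X=\Spec A$ and $\PP\cE=\PP^n_A$ with $n\ge1$. Let $V_0,\dots,V_n$ be the standard charts and $V$ their intersection. Any intersection of charts is the spectrum of a monoid $A[N]$ of monomials $at^\nu$, where $a\in A$ and $\nu$ lies in a submonoid $N\subset\Z^n$. A non-zero monomial $at^\nu$ is idempotent only if $\nu=0$. Hence all these monoids have the same idempotents as $A$.

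Let $Y'\to\PP^n_A$ be a cover. It follows that restriction to $V$ is a bijection from the sheets over any intersection of charts to the sheets over $V$, and that it preserves the associated idempotents. Given a sheet over $V$ with idempotent $e$, the corresponding sheets over $V_0,\dots,V_n$ glue to a copy of $\pi^{-1}(D(e))=\PP^n_{Ae}$. Different sheets over $V$ give disjoint copies. Thus $Y'$ is a finite disjoint union of open subschemes $\PP^n_{Ae}$. These are connected, are pairwise non-isomorphic over $\PP^n_A$ for different $e$, and have no non-trivial automorphisms over $\PP^n_A$.

It remains to show that $\Gamma(\PP^n_B,\cO)^\times=B^\times$ and that $d\mapsto\cO(d)$ is an isomorphism $\Z\to\Pic(\PP^n_B)$, for any non-zero pointed monoid $B$; compare \cite[\S3.5]{ELY}. Line bundles are trivial on the charts, so both groups are computed by the \v{C}ech complex of $\cO^\times$. As $B[N]^\times=B^\times\times N^\times$, this is the product of the cochain complex of an $n$-simplex with coefficients in $B^\times$ and the \v{C}ech complex for $\PP^n_\Fun$. The first factor has cohomology $B^\times$, in degree zero only. The second is trivial in degree zero. Its $1$-cochains have the form $(T_a/T_b)^{d_{ab}}$, $a<b$, and the cocycle condition says that all $d_{ab}$ are equal. This proves the claim.
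\end{proof}

We say that $X$ has \emph{property \textup{(F)}} if every locally finite subset of $I(X)$ is finite. This holds if $X$ is quasi-compact, and also if $X$ is connected and without idempotents.

\begin{Thm}\label{thm:projK}
For every monoid scheme $X$, there is a weak homotopy equivalence
\[
\cK(\PP\cE)\simeq\lfprod_{(i,d)\in I(X)\times\Z}\cK_{G_i},
\]
where $S\subset I(X)\times\Z$ is locally finite if the family $\{Y_i\}_{(i,d)\in S}$ is. The map
\[
\rprod_{d\in\Z}\cK(X)\to\cK(\PP\cE)
\]
induced by the functors $\pi^*(-)\otimes\cO(d)$ is a weak equivalence if and only if $X$ has property \textup{(F)}.
\end{Thm}

\begin{proof}
Proposition \ref{prop:projCovers} identifies $I(\PP\cE)$ with $I(X)\times\Z$ and preserves automorphism groups. By Lemma \ref{lem:covers}(i), a set of indecomposables is locally finite exactly when all its members occur in a single object. The two notions of local finiteness therefore agree, and Theorem \ref{thm:K} gives the first statement.

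On homotopy groups, the displayed map is the inclusion of the elements whose support involves only finitely many $d$. If (F) holds, then every locally finite subset of $I(X)\times\Z$ is finite, and the map is bijective. If instead $\{i_1,i_2,\dots\}\subset I(X)$ is infinite and locally finite, then the characteristic function of $\{(i_d,d)\mid d\ge1\}$ is a class in $K_0(\PP\cE)$ outside the image.
\end{proof}

\section{Grothendieck--Witt theory of monoid schemes}\label{sec:GW}

\subsection{Duality for locally projective sheaves}

Fix a line bundle $\cL$ on $X$. Define a functor $P:\cA(X)^{\mathrm{op}}\to\cA(X)$ by
\[
P(Y,\cM)=(Y,\ f^*\cL\otimes\cM^\vee).
\]
On a partial isomorphism, $P$ inverts the map of covers and transposes the map of line bundles. Let $\Theta:\id\Rightarrow P^2$ be the identity on covers and the evaluation isomorphism on line bundles. The functor $P$ preserves direct sums and exchanges inflations with deflations, so $(P,\Theta)$ is an exact duality on $\cA(X)$.

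A symmetric form $\psi$ on $(Y,\cM)$ has an underlying automorphism $\iota$ of $Y$ over $X$, and the equation $P(\psi)\Theta=\psi$ implies that $\iota^2=\id$. An isotropic subobject is a union of components $Y'\subset Y$ which is disjoint from $\iota(Y')$. The associated reduction is the restriction of $\psi$ to the complement of $Y'\cup\iota(Y')$, which is non-degenerate. We can therefore define
\[
\GW^\oplus(X;\cL)=\GW^\oplus(\cA(X),P,\Theta),\qquad\GW^Q(X;\cL)=\GW^Q(\cA(X),P,\Theta).
\]

\begin{Rem}
Since $\Hom_A(Ae,A)=Ae$, the sections of $P\cF$ over $U\in\cU(X)$ are the homomorphisms $\cF(U)\to\cL(U)$ which are non-zero on at most one indecomposable summand. If $X$ is reversible and partially cancellative, these are exactly the normal homomorphisms \cite[Lemma 2.2]{ELY}, and $(P,\Theta)$ is the restriction of the duality of \cite[\S4.1]{ELY}. Both Grothendieck--Witt spaces depend only on inflations and deflations. Our definitions thus agree with those of \cite{ELY} whenever the latter apply.
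\end{Rem}

The duality induces an involution of $I(X)$, again denoted by $P$. Let $\widehat G_i$ be the isometry group of $H(\cF_i)$. Let $J(X;\cL)$ be the set of isometry classes of symmetric forms on the sheaves $\cF_i$, and write $O_j$ for the isometry group of a representative of $j\in J(X;\cL)$. Each element of $J(X;\cL)$ or $I(X)/P$ determines a connected cover, so locally finite subsets of these sets are defined.

\begin{Prop}\label{prop:forms}
\leavevmode
\begin{enumerate}
\item There are equivalences of symmetric monoidal groupoids
\[
\cA(X)_h\simeq\cN\times\cA(X)_H,\qquad\cN\simeq\lfprod_{j\in J(X;\cL)}\sF_{O_j},\qquad\cA(X)_H\simeq\lfprod_{i\in I(X)/P}\sF_{\widehat G_i},
\]
where $\cN$ is the groupoid of symmetric forms with no non-zero isotropic subobject.
\item If $Pi\ne i$, then $\widehat G_i\cong G_i$. If $Pi=i$, then $G_i$ is a subgroup of index two in $\widehat G_i$. In that case, the isometry classes of symmetric forms on $\cF_i$ correspond to the $G_i$-conjugacy classes of involutions in $\widehat G_i\setminus G_i$, and the isometry groups are the centralizers in $G_i$.
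\end{enumerate}
\end{Prop}

\begin{proof}
A symmetric form is the orthogonal sum of its restrictions to the orbits of $\iota$ on the set of components of $Y$, and isometries preserve this decomposition. An orbit with one element is a form on some $\cF_i$. On an orbit with two elements, $\psi$ identifies either component with the dual of the other, so the form is isometric to some $H(\cF_i)$. Moreover, $H(\cF_i)\cong H(\cF_{i'})$ if and only if $i'\in\{i,Pi\}$. A form lies in $\cN$ exactly when all orbits have one element. It is hyperbolic exactly when all orbits have two elements, as one sees by choosing a component in each orbit. The proof of Proposition \ref{prop:decomposition}, with orbits in place of components, now gives the first statement.

An isometry of $H(\cF_i)=\cF_i\oplus P\cF_i$ either preserves or exchanges the two summands. Those which preserve them are the maps $g\oplus P(g)^{-1}$, $g\in G_i$. Those which exchange them are the maps $w_\phi$ with components $\phi$ and $(P(\phi)\Theta)^{-1}$, where $\phi:\cF_i\to P\cF_i$ is any isomorphism. We have $w_\phi^2=\id$ if and only if $\phi=P(\phi)\Theta$, and $g^{-1}w_\phi g=w_{P(g)\phi g}$. The second statement follows.
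\end{proof}

\subsection{Grothendieck--Witt theory of monoid schemes}

\begin{Thm}\label{thm:GW}
For every line bundle $\cL$ on every monoid scheme $X$, there are weak homotopy equivalences
\begin{align*}
\GW^\oplus(X;\cL)&\simeq\lfprod_{j\in J(X;\cL)}\cK_{O_j}\times\lfprod_{i\in I(X)/P}\cK_{\widehat G_i},\\
\GW^Q(X;\cL)&\simeq B\cN\times\lfprod_{i\in I(X)/P}\cK_{\widehat G_i}.
\end{align*}
Moreover, $B\cN\simeq\bigsqcup_{(m_j)}B\prod_jO_j\wr\Sigma_{m_j}$, where $(m_j)$ runs over the functions $J(X;\cL)\to\Z_{\ge0}$ with locally finite support.
\end{Thm}

\begin{proof}
The first equivalence follows from Proposition \ref{prop:forms}(i) and Corollary \ref{cor:supports}. The description of $B\cN$ also follows from Proposition \ref{prop:forms}(i), by listing the isomorphism classes and automorphism groups.

For the second equivalence, write $\cA=\cA(X)$. An isotropic subobject of a form is contained in its hyperbolic part, and reduction removes only orbits with two elements. A morphism in $Q_h(\cA)$ therefore consists of an isometry between the parts in $\cN$ and a morphism in $Q_H(\cA)$ between the hyperbolic parts. Thus orthogonal sum is an equivalence
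\[
\cN\times Q_H(\cA)\to Q_h(\cA).
\]
Under this equivalence, the forgetful functor to $Q(\cA)$ is $(N,M)\mapsto N\oplus M$. The inflations $M\rightarrowtail N\oplus M$ form a natural transformation to it from the functor $(N,M)\mapsto M$. The two functors consequently have equivalent homotopy fibres, and we obtain
\[
\GW^Q(\cA)\simeq B\cN\times\GW^Q_H(\cA).
\]
Finally, $\GW^Q_H(\cA)\simeq\cK^\oplus(\cA_H)$ by Theorem \ref{thm:comparison}, and this space is computed by Proposition \ref{prop:forms}(i) and Corollary \ref{cor:supports}.
\end{proof}

\begin{Cor}
The Witt group $W_0^\oplus(X;\cL)$, that is, the cokernel of the hyperbolic map $K_0(X)\to\pi_0\GW^\oplus(X;\cL)$, is the group of functions $J(X;\cL)\to\Z$ with locally finite support.
\end{Cor}

\begin{proof}
The image of the hyperbolic map is $\pi_0$ of the second factor of $\GW^\oplus(X;\cL)$.
\end{proof}

If $X$ is integral and $\Gamma=\Gamma(X,\cO_X)^\times$, then $I(X)=\Pic(X)$ and $G_i=\Gamma$. For $Pi=i$, we have $\widehat G_i=\Gamma\rtimes\Z/2$, with $\Z/2$ acting by inversion. The forms on $\cF_i$ are then classified by $\Gamma/\Gamma^2$ and have isometry group $\{u\in\Gamma\mid u^2=1\}$. Theorem \ref{thm:GW} thus recovers \cite[Theorems 2.11 and 4.8]{ELY} in this setting. Without integrality, there can be forms which are locally hyperbolic but have no non-zero isotropic subobject.

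\begin{Ex}
Let $X$ be the triangle of lines and $\cL=\cO_X$. The duality negates each letter of a cyclic word. For $0\ne v\in\Z^3$, the cyclic word $i=(v,-v)$ is self-dual and has trivial group $G_i$, so $\widehat G_i\cong\Z/2$. By Proposition \ref{prop:forms}(ii), the rank two bundle $\cF_i$ carries a unique symmetric form. Its involution $\iota$ is the non-trivial deck transformation of $X_2$. The form is therefore hyperbolic on each affine open subset, but lies in $\cN$. It follows that $W_0^\oplus(X;\cO_X)$ has infinite rank, although $\cO_X$ is the only self-dual line bundle on $X$.
\end{Ex}

\subsection{A projective bundle formula}

Let $\pi:\PP\cE\to X$ be as in Section \ref{sec:K}, and let $\GW$ denote either $\GW^\oplus$ or $\GW^Q$.

\begin{Thm}\label{thm:projGW}
Let $\cL$ be a line bundle on a monoid scheme $X$ and let $m\in\Z$. Put
\[
\mathcal{R}_m=\lfprod_{(i,d)\in I(X)\times\Z,\ d>m/2}\cK_{G_i}.
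\]
Then $\GW(\PP\cE;\pi^*\cL\otimes\cO(m))$ is weakly equivalent to $\GW(X;\cL)\times\mathcal{R}_m$ if $m$ is even, and to $\mathcal{R}_m$ if $m$ is odd. If $X$ has property \textup{(F)}, then $\mathcal{R}_m\simeq\prod'_{d>m/2}\cK(X)$.
\end{Thm}

\begin{proof}
Under the equivalence of Proposition \ref{prop:projCovers}, the duality on $\PP\cE$ becomes
\[
(Y,\cM,d)\mapsto(Y,\ f^*\cL\otimes\cM^\vee,\ m-d),
\]
and the double dual identification is that of $\cA(X)$. Its action on $I(X)\times\Z$ is $(i,d)\mapsto(Pi,m-d)$. The triples with $d=m/2$ exist only for even $m$, apart from the empty one, and then form a copy of $\Cov(X)$ with its duality. They contribute $\GW(X;\cL)$ to the formulae of Theorem \ref{thm:GW}. Every other orbit in $I(X)\times\Z$ is free and has a unique representative $(i,d)$ with $d>m/2$. By Proposition \ref{prop:forms}(ii), it contributes a single factor $\cK_{G_i}$. This proves the first statement. Under (F), all locally finite products involved are restricted products, and the second statement follows from Theorem \ref{thm:K}.
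\end{proof}

\end{document}
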